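\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\title{Exponential weighting and the exact price of tuning linear smoothers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector observed in white Gaussian noise is estimated with the help of a family of linear smoothers depending on $d$ parameters, such as ridge regression or Pinsker's filters. We find the smallest possible remainder in the oracle inequality for such a family. For large effective dimension it equals $\kappa\sigma^2+o(\sigma^2)$, where $\kappa\le 2d$ is given by an explicit trace formula. It is attained by exponential weighting of corrected smoothers and, in general, by no data-driven choice of the parameters. As a consequence we obtain the exact second-order term of the risk of adaptive estimation on Sobolev ellipsoids.
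\end{abstract}

\section{Introduction and main results}

We observe
\begin{equation}\label{model}
Y_i=\mu_i+\sigma\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are independent $\mathcal N(0,1)$ variables and $\sigma>0$ is known. No bound below depends on $n$. The risk of an estimator is $R(\hat\mu,\mu)=\E_\mu|\hat\mu-\mu|^2$, where $|\cdot|$ is the Euclidean norm. Products and quotients of vectors are taken coordinatewise.

A vector $u\in[0,1]^n$ defines the linear smoother $(1-u)Y$, with risk
\[
R(u,\mu)=\sum_i u_i^2\mu_i^2+\sigma^2\sum_i(1-u_i)^2 .
\]
Projection estimates have $u_i=\mathbf 1\{i>m\}$. Two other standard families are
\begin{equation}\label{fam}
u_i=\frac{\lambda}{\lambda+s_i}\qquad\text{and}\qquad u_i=\min\{1,(i/a)^\beta\}.
\end{equation}
The first is ridge regression, or a smoothing spline, written in the singular basis of the design. The second consists of Pinsker's filters \cite{P}. For a family $\cU$ of smoothers, the oracle risk is $r(\mu)=\min_{u\in\cU}R(u,\mu)$. Our question is by how much the risk of an estimator must exceed $r(\mu)$.

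The classical method minimizes an unbiased estimate of the risk over $\cU$. Call $\cU$ ordered if any two of its elements are comparable coordinatewise.

\begin{theorem}[Kneip \cite{K}]
For an ordered family, this method has risk at most $r(\mu)+C\sigma\sqrt{r(\mu)}+C\sigma^2$, with an absolute constant $C$.
\end{theorem}

Exponential weighting has a remainder of order $\sigma^2\log\#\cU$ \cite{LB,DS}; see \cite{B,Pe} for optimal rates with general affine estimators. Golubev \cite{G} showed that for projection estimates $\#\cU$ can be replaced by a multiple of $r(\mu)/\sigma^2$, and this was extended to ordered families in \cite{CGK}. The logarithm was then removed.

\begin{theorem}[Bellec and Yang \cite{BY}]
If $\cU$ is a union of $q$ ordered families, then $Q$-aggregation has risk at most $r(\mu)+C\sigma^2(1+\log q)$.
\end{theorem}

These results do not identify the true price of lacking the oracle, or a method that pays exactly this price. For families with several parameters, such as Pinsker's filters with unknown $\beta$, they also leave a logarithm. Particular selection rules have been studied at the level $\sigma^2$ in \cite{E,TR}, and a best constant for kernel bandwidth selection was found in \cite{FM}. We know of no exact bound over all estimators for the families (\ref{fam}). The purpose of this paper is to give one.

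We first say what a smooth family is. Fix an integer $d\ge1$ and a number $c>0$. Let $N$ be large; it plays the role of the effective dimension. Put $L=\log N$ and $\delta=N^{-c}$, and write
\[
\|f\|_u^2=\sum_i\frac{f_i^2}{u_i},\qquad
\rho(u,v)=\sum_i\min\Bigl\{\frac{(v_i-u_i)^2}{u_i},\ \delta^2u_i\Bigr\}.
\]
A set $\cU\subset(0,1]^n$ with at most $N^{1/c}$ elements is \emph{regular} if each $u\in\cU$ has a $d$-dimensional tangent space $\cT_u\subset\mathbb R^n$ with the following properties.
\begin{enumerate}
\item[(C1)] Every $f\in\cT_u$ satisfies $|f_i|\le\delta u_i(1-u_i)\|f\|_u$ for all $i$.
\item[(C2)] If $v\in\cU$ and $\rho(u,v)\le L^6$, then $|v_i-u_i|\le\delta u_i$ for all $i$, and $v-u$ is within $\|\cdot\|_u$-distance $\delta$ of $\cT_u$.
\end{enumerate}
A point $v$ as in (C2) is a \emph{neighbour} of $u$. Equivalently, $\|v-u\|_u\le L^3$. The point $u$ is \emph{interior} if for every $f\in\cT_u$ with $\|f\|_u\le L$ there is $v\in\cU$ with $\|v-u-f\|_u\le\delta$. Thus tangent vectors are spread over many coordinates, and the family is locally flat. Fine grids in both families (\ref{fam}) are regular. The family of projection estimates is not, and we make no claim about it.

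Let $U=\diag(u)$, and let $P_u$ be the orthogonal projector onto $U^{-1/2}\cT_u$. For a projector $P$ write $P^\perp=I-P$. Define
\begin{align}
\chi(U,P)&=\tr\bigl[U-(UP^\perp U)^{1/2}\bigr],\nonumber\\
\kappa(u)&=4\chi(U,P_u)-2\tr\bigl[P_uU^2(2I-U)\bigr],\label{kappa}\\
\kappa^{\rm sel}(u)&=4\tr[P_uU]-2\tr\bigl[P_uU^2(2I-U)\bigr].\nonumber
\end{align}

\begin{theorem}\label{main}
There is a sequence $\varepsilon_N\to0$, depending only on $c$ and $d$, such that the following holds for every regular family and all large $N$.

{\rm(a)} There is an estimator $\bar\mu$ such that, for all $\mu\in\mathbb R^n$ and all interior $u$,
\[
R(\bar\mu,\mu)\le R(u,\mu)+\sigma^2\bigl(\kappa(u)+\varepsilon_N\bigr).
\]

{\rm(b)} For every estimator $\hat\mu$ and every interior $u$, there are $\mu\in\mathbb R^n$ and a neighbour $v$ of $u$ such that
\[
R(\hat\mu,\mu)\ge R(v,\mu)+\sigma^2\bigl(\kappa(v)-\varepsilon_N\bigr).
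\]

{\rm(c)} If $\hat\mu=(1-\hat v)Y$ with a data-driven $\hat v\in\cU$, then {\rm(b)} holds with $\kappa^{\rm sel}$ in place of $\kappa$.
\end{theorem}

By Lemma \ref{trace} below, $0<\kappa\le\kappa^{\rm sel}\le2d$. So a tuning parameter never costs more than about $2\sigma^2$, whether or not the family is ordered. Moreover, $\kappa<\kappa^{\rm sel}$ unless $P_u$ commutes with $U$. The two matrices commute for shrinkage by a scalar $u$, where $\kappa=4u-4u^2+2u^3$ is the asymptotic regret of the James--Stein estimator. When they do not commute, no criterion for choosing the parameters is efficient.

To state two consequences, let $z\in[0,1]$ be a random variable and $\ell$ a random vector with $\E\ell\ell^\top=I_d$. Put
\[
\kappa[z,\ell]=-\frac4\pi\int_0^\infty\log\det\E\frac{s^2\ell\ell^\top}{s^2+z^2}\,ds-2\,\E|\ell|^2z^2(2-z).
\]
The first consequence concerns ridge regression with an arbitrary design. Let $u^\lambda$ be the first family in (\ref{fam}), with any $s_i>0$, and let $\nu(\lambda)=\sum_iu^\lambda_i(1-u^\lambda_i)^2$. Let $z_\lambda$ equal $u^\lambda_i$ with probability $u^\lambda_i(1-u_i^\lambda)^2/\nu(\lambda)$.

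\begin{theorem}\label{ridge}
Fix $B\ge1$. Suppose that $N\le\nu(\lambda)\le N^B$ on $[\lambda_1,\lambda_2]$ and $\log(\lambda_2/\lambda_1)\le N^B$. As $N\to\infty$, some estimator satisfies
\[
R(\bar\mu,\mu)\le R(u^\lambda,\mu)+\sigma^2\bigl(\kappa[z_\lambda,1]+o(1)\bigr)
\]
uniformly in $\mu\in\mathbb R^n$ and $\lambda\in[\lambda_1,\lambda_2]$. Conversely, for each estimator and each such $\lambda$ there are $\mu$ and $\lambda'=\lambda(1+o(1))$ at which the opposite inequality holds.
\end{theorem}

For the second consequence take $n=\infty$ and $\Theta(\beta,Q)=\{\mu:\sum i^{2\beta}\mu_i^2\le Q\}$. Pinsker's bound, the minimax risk of linear estimators on this set, is
\begin{equation}\label{lin}
R_{\rm lin}(\beta,Q)=\min_{a>0}\Bigl\{\sigma^2\sum_i\bigl(1-(i/a)^\beta\bigr)_+^2+Qa^{-2\beta}\Bigr\}.
\end{equation}
Efromovich and Pinsker \cite{EP} showed that it can be attained to first order without knowing $\beta$ and $Q$. Let $\tau$ be a standard exponential variable, let $z=e^{-\beta\tau/(\beta+1)}$, and put
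\[
\kappa_1(\beta)=\kappa[z,1],\qquad\kappa_2(\beta)=\kappa\bigl[z,(1,1-\tau)^\top\bigr].
\]

\begin{theorem}\label{sob}
For every compact set of pairs $(\beta,Q)\in(0,\infty)^2$ there is an estimator such that, uniformly on this set as $\sigma\to0$,
\[
\sup_{\mu\in\Theta(\beta,Q)}R(\bar\mu,\mu)\le R_{\rm lin}(\beta,Q)+\sigma^2\bigl(\kappa_2(\beta)+o(1)\bigr).
\]
For every neighbourhood $O$ of a point $(\beta_0,Q_0)$,
\[
\inf_{\hat\mu}\sup_{(\beta,Q)\in O}\Bigl\{\sup_{\mu\in\Theta(\beta,Q)}R(\hat\mu,\mu)-R_{\rm lin}(\beta,Q)\Bigr\}\ge\sigma^2\bigl(\kappa_2(\beta_0)-o(1)\bigr).
\]
If $\beta$ is known and only $Q$ varies, both statements hold with $\kappa_1$.
\end{theorem}

For example, $z^2$ is uniform when $\beta=1$, and
\[
\kappa_1(1)=-\frac4\pi\int_0^\infty\log\bigl(s^2\log(1+s^{-2})\bigr)\,ds-\frac65\approx1.18,
\]
whereas the corresponding limit of $\kappa^{\rm sel}$ is $22/15\approx1.47$.

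The estimator of Theorem \ref{main} has two ingredients. Each smoother is corrected by a term that is linear in the squared observations and in general leaves the tangent space. The corrected smoothers are then combined by exponential weighting at a slowly growing temperature. In (\ref{kappa}), the term $4\chi$ is the excess of Stein's risk estimate for $\bar\mu$ over the smallest risk estimate in $\cU$. The second term is the amount by which that smallest estimate underestimates the oracle risk.

The calculation behind Lemma \ref{ew} comes from \cite{LB,DS}. Its use for gluing local estimators is modelled on the localization formula for Schr\"odinger operators \cite{Si}. The link between such operators and second-order minimax risk goes back to Brown \cite{Br} and Levit \cite{Le}.

\section{Proofs}

We take $\sigma=1$ until the proof of Theorem \ref{sob}. Auxiliary parameters $K$ and $\epsilon$ are fixed before $N\to\infty$. Constants $C$ may depend on $c,d,K,\epsilon$. The terms $o(1)$ are uniform in the family and in $u$, $\mu$, $y$. Matrix norms are operator norms.

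For a smooth map $g$ with derivatives of polynomial growth, put $S[g]=|g|^2+2\operatorname{div}g$. By Stein's formula \cite{St}, the risk of $Y+g(Y)$ is $n+\E_\mu S[g](Y)$. For $g(y)=-vy$ this expression is $S_v=\sum_i(v_i^2y_i^2-2v_i)$. With $X_i=u_iy_i^2-1$ we have
\begin{equation}\label{diff}
S_{u+f}-S_u=|fy|^2+2\langle f,X\rangle .
\end{equation}

\begin{lemma}\label{ew}
Let $a$ range over a finite set. Let $v^a\in[0,2]^n$, $\pi_a\in\mathbb R$, and let $e^a(y)$ be polynomial maps. Put $g_a=-(v^a+e^a)y$, and let $w_a$ be probability weights proportional to $\exp\{-(S_{v^a}+\pi_a)/T\}$, where $T\ge32$. Then
\[
S\Bigl[\sum_aw_ag_a\Bigr]\le\sum_aw_a\bigl\{S[g_a]+128\,T^{-2}|e^ay|^2\bigr\}.
\]
\end{lemma}

\noindent\textit{Proof.} Let $\sd$ and $\operatorname{cov}$ refer to the weights $w_a$, with vectors multiplied by the scalar product. Since $\nabla S_v=2v^2y$, differentiation gives
\[
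S\Bigl[\sum w_ag_a\Bigr]=\sum w_aS[g_a]-\sd(g)^2-\frac4T\operatorname{cov}(v^2y,g).
\]
Since $v^a\in[0,2]^n$, we have $\sd(v^2y)\le4\sd(vy)\le4\sd(g)+4\sd(ey)$. So the last two terms add up to at most
\[
-\tfrac12\sd(g)^2+16T^{-1}\sd(ey)\sd(g)\le128\,T^{-2}\sd(ey)^2.\qquad\blacksquare
\]

\begin{lemma}\label{trace}
Let $0\preceq U\preceq I$ be symmetric, and let $P=VV^\top$ with $V^\top V=I_d$. Then
\begin{equation}\label{logdet}
\chi(U,P)=-\frac1\pi\int_0^\infty\log\det\bigl(V^\top F_sV\bigr)\,ds,\qquad F_s=s^2(s^2+U^2)^{-1}.
\end{equation}
Hence $\chi$ is uniformly continuous in $(U,P)$, with a modulus depending only on $d$. Also $\frac12\tr PU\le\chi\le\tr PU$, and the last inequality is strict unless $PU=UP$.
\end{lemma}

\noindent\textit{Proof.} Apply the identity $\int_0^\infty\log(1+t^2/s^2)\,ds=\pi t$ to the eigenvalues $t^2$ of $U^2$ and of $U^2-UPU$. Sylvester's identity shows that
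\[
\det(s^2+U^2-UPU)/\det(s^2+U^2)=\det(V^\top F_sV),
\]
which gives (\ref{logdet}). The eigenvalues of $V^\top F_sV$ lie in $[s^2/(1+s^2),1]$. So the integrand is dominated by $d\log(1+s^{-2})$, and it is Lipschitz in $(U,V)$ uniformly for $s$ in compact subsets of $(0,\infty)$. This proves continuity.

The lower bound follows from $-\log\det M\ge\tr(I-M)$. For the upper bound, apply Jensen's inequality $\log\langle x,F_sx\rangle\ge\langle x,(\log F_s)x\rangle$ to $x=Vx'$, where $x'$ runs over an orthonormal eigenbasis of $V^\top F_sV$. Equality forces each such $x$ to be an eigenvector of $U$. \quad$\blacksquare$

\medskip
It follows that $\kappa\ge2\tr P_uU(I-U)^2>0$. Also $\kappa^{\rm sel}\le2d$, because $4t-4t^2+2t^3\le2$ on $[0,1]$.

The next lemma reduces the analysis near each $u$ to a bounded dimension. Fix an integer $K$, and split the coordinates into blocks $\{i:(b-1)/K<u_i\le b/K\}$, $b=1,\dots,K$.

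\begin{lemma}\label{block}
After replacing $c$ by $c/3$ and changing each $P_u$ by $o(1)$, we may assume the following. For each $u$ there is a matrix $\Phi$ with $D\le Kd$ orthonormal columns, each supported on one block, whose range contains that of $P_u$, and
\begin{equation}\label{deloc}
|(\Phi x)_i|\le\delta\sqrt{u_i}\,(1-u_i)|x|,\qquad x\in\mathbb R^D.
\end{equation}
Put $\Pi=\Phi^\top P_u\Phi$, $\hat U=\Phi^\top U\Phi$ and $\tilde U=(\Phi^\top U^{-1}\Phi)^{-1}$. Then
\begin{equation}\label{eta}
|\chi(\hat U,\Pi)-\chi(U,P_u)|+|\chi(\tilde U,\Pi)-\chi(U,P_u)|+|\tr\Pi\tilde U-\tr P_uU|\le\eta_K,
\end{equation}
where $\eta_K$ depends only on $K$ and $d$, and $\eta_K\to0$ as $K\to\infty$.
\end{lemma}

\noindent\textit{Proof.} Write $P_u=VV^\top$, and let $V_b$ be $V$ with the rows outside block $b$ set to zero. Take as columns of $\Phi$ the left singular vectors of the matrices $V_b$ with singular value at least $\delta^{1/2}$. On block $b$ we have $\Phi x=V_bx'$ with $|x'|\le\delta^{-1/2}|x|$. So (C1) gives (\ref{deloc}) with $\delta^{1/2}$ in place of $\delta$.

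Furthermore, $\|V-\Phi\Phi^\top V\|\le\sqrt{K\delta}$. Replace $\cT_u$ by the range of $U^{1/2}\Phi\Phi^\top V$. The distances in (C2) and in the definition of an interior point grow by $O(L^3\sqrt\delta)$. Hence the family is regular with $\delta^{1/3}$ in place of $\delta$, the neighbours are the same, and interior points stay interior.

Let $\bar U$ be the diagonal matrix equal to $b/K$ on block $b$. It preserves the range of $\Phi$, so $\chi(\bar U,P_u)=\chi(\Phi^\top\bar U\Phi,\Pi)$ by (\ref{logdet}). We have $\|U-\bar U\|\le1/K$. The matrices $\hat U$ and $\tilde U$ are block diagonal, and their $b$-th blocks have spectrum in $((b-1)/K,b/K]$. So both are within $1/K$ of $\Phi^\top\bar U\Phi$. Now (\ref{eta}) follows from Lemma \ref{trace}. \quad$\blacksquare$

\medskip
From now on we work in the setting of Lemma \ref{block}. For a neighbour $v$ of $u$, orthogonal projection onto $\cT_u$ gives
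\begin{equation}\label{nb}
v-u=U^{1/2}\Phi p_v+r_v,\quad p_v=\Pi p_v,\quad|p_v|\le L^3,\quad\|r_v\|_u\le\delta,\quad|r_{v,i}|\le2L^3\delta u_i.
\end{equation}

\begin{lemma}\label{cont}
If $u^*$ is interior, $u\in\cU$ and $\|u^*-u\|_u\le L^3/2$, then $\|U-U^*\|+\|P_u-P_{u^*}\|=O(\delta)$.
\end{lemma}

\noindent\textit{Proof.} The point $u^*$ is a neighbour of $u$, so $|u_i^*-u_i|\le\delta u_i$. Take $f\in\cT_{u^*}$ with $\|f\|_{u^*}=1$, and $v\in\cU$ with $\|v-u^*-f\|_{u^*}\le\delta$. Then $v$ is also a neighbour of $u$. Both $v-u$ and $u^*-u$ are within $\delta$ of $\cT_u$, so $f$ is within $4\delta$ of it. Thus each unit vector in the range of $P_{u^*}$ is within $O(\delta)$ of the range of $P_u$. The two ranges have the same dimension, and the claim follows. \quad$\blacksquare$

\medskip
We now construct the estimator. Put $\theta=\delta^{1/3}$, $T=L^3$ and $A=L^5$. For $u\in\cU$ let
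\begin{equation}\label{corr}
Z=\Phi^\top U^{1/2}X,\qquad H=I-(\hat U\Pi^\perp\hat U)^{1/2}\hat U^{-1},\qquad e^u(y)=-U^{1/2}\Phi HZ.
\end{equation}
The matrix $H$ is chosen so that
\begin{equation}\label{H}
(I-H)^\top(I-H)=\Pi^\perp,\qquad\tr H\hat U=\chi(\hat U,\Pi).
\end{equation}
In particular $\|H\|\le2$.

The correction $e^u$ is useful only when the data are close to the energy profile $y_i^2\approx1/u_i$. We add auxiliary smoothers that take over when they are not. For this purpose, attach two lists of vectors to each $u$.

The \emph{directions} are the columns of $U^{1/2}\Phi$ and the vectors $\delta^{-1/2}r_v$, where $v$ is a neighbour of $u$. By (\ref{deloc}) and (\ref{nb}), each direction $f$ satisfies $\|f\|_u\le1$ and $|f_i|\le\theta u_i$.

The \emph{probes} are the following vectors:
\begin{itemize}
\item the positive and negative parts of $\varphi\varphi'$ and $u\varphi\varphi'$, for all columns $\varphi,\varphi'$ of $\Phi$;
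\item $f^2/u$, for each direction $f$;
\item $q^v=\min\{(v-u)^2/u,\delta^2u\}/\max\{1,\rho(u,v)\}$, for each $v\in\cU$;
\item the vector $q^0$ with coordinates $u_i^2(P_u)_{ii}/d$.
\end{itemize}
Each probe $q$ satisfies $0\le q_i\le\theta^2u_i$ and $\sum q_i\le1$.

The \emph{main candidates} are the points $u\in\cU$, with correction $e^u$ and with $\pi=0$. The \emph{auxiliary candidates} have no correction and have $\pi=A$. They are the vectors $u\pm\sqrt Af$, $u\pm q/\theta$ and $(u+v)/2$, for all $u,v\in\cU$ and all directions $f$ and probes $q$ of $u$. There are at most $CN^{2/c}$ candidates, all in $[0,2]^n$. In the notation of Lemma \ref{ew}, the estimator is
\[
\bar\mu=Y+\sum_aw_a(Y)g_a(Y).
\]

Let $G_u=S_u-\min_aS_{v^a}$, where the minimum is over all candidates. Call $u$ \emph{stable} at $y$ if $G_u\le4A$.

\begin{lemma}\label{stable}
Let $y\in\mathbb R^n$, $u\in\cU$ and $G=G_u+A$. Then $|\langle q,X\rangle|\le\theta G$ for each probe $q$, and
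\begin{equation}\label{crude}
S[g_u]-S_u+|e^uy|^2\le CG^3.
\end{equation}
If $u$ is stable, then the following statements hold.

{\rm(i)} Every stable $v\in\cU$ satisfies $\|v-u\|_u^2\le32A$.

{\rm(ii)} $|e^uy|^2\le CA$, and $S[g_u]\le\min_{v\in\cU}S_v+4\chi(\hat U,\Pi)+o(1)$.

{\rm(iii)} If $u$ is interior, then $\min_{v\in\cU}S_v\le S_u-\min\{|\Pi Z|^2,L\}+o(1)$.
\end{lemma}

\noindent\textit{Proof.} Note that $1+X_i=u_iy_i^2\ge0$. Apply (\ref{diff}) to the candidates $u\pm q/\theta$:
\[
2\theta^{-1}|\langle q,X\rangle|\le G_u+\theta^{-2}|qy|^2\le G_u+1+|\langle q,X\rangle|.
\]
Hence $|\langle q,X\rangle|\le\theta G$. For a direction $f$, the probe $f^2/u$ gives $|fy|^2\le1+\theta G$. The candidates $u\pm\sqrt Af$ then give $|\langle f,X\rangle|\le G/\sqrt A$. Put
\[
\Gamma=\Phi^\top\diag(1+X)\Phi,\qquad\Gamma'=\Phi^\top U\diag(1+X)\Phi.
\]
We have shown that
\begin{equation}\label{gram}
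\|\Gamma-I\|+\|\Gamma'-\hat U\|\le C\theta G,\qquad|Z|\le CG/\sqrt A.
\end{equation}
Differentiating (\ref{corr}), we find $|e^uy|^2=\langle HZ,\Gamma HZ\rangle$ and
\[
S[g_u]-S_u=\langle HZ,\Gamma HZ\rangle-2\langle HZ,Z\rangle+4\tr H\Gamma'.
\]
This gives (\ref{crude}).

Now let $u$ be stable, so that $G\le5A$. Then $|e^uy|^2\le CA$. By (\ref{H}), $|HZ|^2-2\langle HZ,Z\rangle=-|\Pi Z|^2$. With (\ref{gram}), this yields
\begin{equation}\label{loc}
S[g_u]=S_u-|\Pi Z|^2+4\chi(\hat U,\Pi)+o(1).
\end{equation}
For a neighbour $v$, the bounds on directions give $|r_vy|^2\le2\delta$ and $|\langle r_v,X\rangle|\le5\sqrt{\delta A}$. So (\ref{diff}), (\ref{nb}) and (\ref{gram}) imply
\begin{equation}\label{quad}
S_v-S_u=|p_v|^2+2\langle p_v,\Pi Z\rangle+o(1).
\end{equation}

To prove (i), use the identity
\[
S_{(u+v)/2}=\tfrac12(S_u+S_v)-\tfrac14|(v-u)y|^2.
\]
The midpoint is a candidate, so $|(v-u)y|^2\le16A$. On the other hand, if $\rho=\rho(u,v)\ge1$, then
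\begin{equation}\label{far}
|(v-u)y|^2\ge\rho\,\langle q^v,1+X\rangle\ge\rho/2.
\end{equation}
Therefore $\rho\le32A\le L^6$. So $v$ is a neighbour of $u$, and $\|v-u\|_u^2=\rho$.

A minimizer $v$ of $S_v$ over $\cU$ is stable, and hence is a neighbour of $u$. By (\ref{quad}), $S_v\ge S_u-|\Pi Z|^2-o(1)$. Together with (\ref{loc}), this proves (ii).

For (iii), let $p$ be the projection of $-\Pi Z$ onto the ball of radius $\sqrt L$. Choose a neighbour $v$ with $|p_v-p|\le\delta$, and apply (\ref{quad}). \quad$\blacksquare$

\bigskip
\noindent\textit{Proof of Theorem \ref{main}{\rm(a)}.} Fix an interior point $u^*$, and mark the objects attached to it by a star. Let $W=\Pi^*Z^*$. Define $\gamma(y)=\min\{|W|^2,L\}$ if $u^*$ is stable at $y$, and $\gamma(y)=L$ otherwise. We first show that, for every $y$,
\begin{equation}\label{point}
S\Bigl[\sum w_ag_a\Bigr]\le t(y)+o(1),\qquad t(y)=S_{u^*}+4\chi(U^*,P_{u^*})+4\eta_K-\gamma(y).
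\end{equation}
Put
\[
\Delta_a=S_{v^a}+\pi_a-\min_b(S_{v^b}+\pi_b),\qquad J_a=S[g_a]+128\,T^{-2}|e^ay|^2.
\]
Then $w_a\le e^{-\Delta_a/T}$ and $S_{v^a}\le S_{u^*}+\Delta_a-\pi_a$. For a main candidate $u$ we also have $G_u\le\Delta_u+A$.

If $\Delta_a>A/2$, then $J_a\le t+C\Delta_a^3$ by (\ref{crude}). Since $A/T=L^2$, the sum of $w_a\Delta_a^3$ over these candidates is $o(1)$.

Suppose that $\Delta_a\le A/2$. An auxiliary candidate then has $J_a\le S_{u^*}-A/2\le t$. A main candidate $u$ is stable. Since $A/T^2\to0$, Lemma \ref{stable}(ii) gives
\[
J_u\le\min_{v\in\cU}S_v+4\chi(U,P_u)+4\eta_K+o(1).
\]
If $u^*$ is not stable, then $S_u\le S_{u^*}-2A$, and so $J_u\le t$. If $u^*$ is stable, then Lemmas \ref{stable}(i), \ref{cont} and \ref{trace} give $\chi(U,P_u)=\chi(U^*,P_{u^*})+o(1)$. Lemma \ref{stable}(iii), applied to $u^*$, then gives $J_u\le t+o(1)$. Now (\ref{point}) follows from Lemma \ref{ew}.

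Drop the stars. It remains to show that, uniformly in $\mu$,
\begin{equation}\label{opt}
\E_\mu\gamma(Y)\ge\omega-o(1),\qquad\omega=2\tr P_uU^2(2I-U).
\end{equation}
The variables $X_i$ are independent, with variances $4u_i(1+\E X_i)-2u_i^2$. Put $b=\E\langle q^0,X\rangle$. Then
\[
\E|W-\E W|^2=\omega+4db,\qquad\operatorname{Var}\langle q^0,X\rangle\le4\theta^2(1+|b|).
\]
If $|b|>\theta^{1/2}$, Chebyshev's inequality shows that $|\langle q^0,X\rangle|>5\theta A$ with probability $1-o(1)$. On this event $u$ is not stable and $\gamma=L$, so (\ref{opt}) holds.

If $|b|\le\theta^{1/2}$, then $W$ has variance $\omega+o(1)$. Being a Gaussian polynomial of degree two, it has a bounded central fourth moment. When $|\E W|\le L^{1/8}$, we get
\[
\E\gamma\ge\E|W|^2-L^{-1}\E|W|^4\ge\omega-o(1).
\]
When $|\E W|>L^{1/8}$, we have $\gamma\ge L^{1/4}/4$ with probability $1-o(1)$. This proves (\ref{opt}).

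Taking expectations in (\ref{point}) gives $R(\bar\mu,\mu)\le R(u,\mu)+\kappa(u)+4\eta_K+o(1)$. It remains to let $K$ grow slowly enough with $N$. \quad$\blacksquare$

\bigskip
\noindent\textit{Proof of Theorem \ref{main}{\rm(b), (c)}.} Fix an interior $u$ and $\epsilon\in(0,1)$. Let $\Lambda$ be a positive definite $D\times D$ matrix with $\|\Lambda\|\le C$, to be chosen below. Let $\zeta\in\mathbb R^D$ have independent coordinates with a fixed smooth, symmetric, compactly supported density of variance $1$ and Fisher information at most $1+\epsilon$. Put
\[
\phi=\Lambda^{1/2}\zeta,\qquad u^\phi=u+U^{1/2}\Phi\phi.
\]
By (\ref{deloc}), $|u_i^\phi-u_i|\le C\delta u_i(1-u_i)$. Given $\phi$, draw independent $\mu_i\sim\mathcal N(0,1/u_i^\phi-1)$. Then, given $\phi$, the $Y_i$ are independent $\mathcal N(0,1/u_i^\phi)$, and $\E[\mu\mid Y,\phi]=(1-u^\phi)Y$. Hence every estimator satisfies
\begin{equation}\label{pyth}
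\E R(\hat\mu,\mu)=\E R(u^\phi,\mu)+\E|\hat\mu-(1-u^\phi)Y|^2.
\end{equation}

The Fisher information about $\phi$ is
\[
\tfrac12\Phi^\top\diag\bigl(u/(u^\phi)^2\bigr)\Phi\preceq\tfrac12(1+\epsilon)\tilde U^{-1}.
\]
The van Trees inequality \cite{GL} bounds the error matrix of any estimator $\hat\phi$ from below by the inverse of the sum of the mean Fisher information and the information of the prior. Here it gives
\begin{equation}\label{vt}
\E(\hat\phi-\phi)(\hat\phi-\phi)^\top\succeq(1+\epsilon)^{-1}\bigl(\tfrac12\tilde U^{-1}+\Lambda^{-1}\bigr)^{-1}.
\end{equation}

We next bound the oracle risk. Put $\bar X_i=u_i^\phi(\mu_i^2+1)-1$ and $\bar Z=\Phi^\top U^{1/2}\bar X$. Given $\phi$, the $\bar X_i$ are independent, and each is $1-u_i^\phi$ times a centred $\chi^2_1$ variable. Therefore
\[
\E[\bar Z\mid\phi]=0,\qquad\E|\bar Z|^4\le C,\qquad\E|\Pi\bar Z|^2=2\tr P_uU(I-U)^2+o(1).
\]
Choose a finite set $\mathcal P$ in the range of $\Pi$, with cardinality and radius at most $C$, such that $\E\min_{p\in\mathcal P}|p-\Pi(\phi-\bar Z)|^2\le\epsilon$. For each $p\in\mathcal P$ choose $v^p\in\cU$ with $\|v^p-u-U^{1/2}\Phi p\|_u\le\delta$. Write $f=v^p-u^\phi$. Then
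\begin{align*}
R(v^p,\mu)-R(u^\phi,\mu)&=\sum_i\frac{f_i^2}{u_i^\phi}(1+\bar X_i)+2\langle f,\bar X\rangle\\
&=|p-\phi|^2+2\langle p-\phi,\bar Z\rangle+\text{error}.
\end{align*}
The error has second moment $O(\delta^2)$, because $\|f\|_u\le C$ and $|f_i|\le C\delta u_i$. The main term equals
\[
|p-\Pi(\phi-\bar Z)|^2+|\Pi^\perp(\phi-\bar Z)|^2-|\bar Z|^2.
\]
Minimize over $p$, take expectations, and use (\ref{pyth}). The Bayes regret
\[
\mathcal R=\E\bigl[R(\hat\mu,\mu)-\min_{p\in\mathcal P}R(v^p,\mu)\bigr]
\]
then satisfies
\begin{equation}\label{reg}
\mathcal R\ge\E|\hat\mu-(1-u^\phi)Y|^2-\tr\Pi^\perp\Lambda+2\tr P_uU(I-U)^2-\epsilon-o(1).
\end{equation}

For (b), let $\bar\phi=\E[\phi\mid Y]$. The first term in (\ref{reg}) is at least $\E\langle\bar\phi-\phi,\Gamma(\bar\phi-\phi)\rangle$, with $\Gamma$ as in Lemma \ref{stable}. By (\ref{deloc}), $\E\|\Gamma-I\|=O(\delta)$, and $\phi$ is bounded. So by (\ref{vt}) this term is at least
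\[
\tr\bigl(\tfrac12\tilde U^{-1}+\Lambda^{-1}\bigr)^{-1}-2D\epsilon-o(1).
\]
Put
\[
M=\Pi^\perp+\epsilon\Pi,\qquad\Xi=2\tilde U(\tilde UM\tilde U)^{-1/2}\tilde U,\qquad\Lambda=\Xi-2\tilde U+\epsilon I.
\]
The square root is operator monotone and $M\preceq I$, so $\Xi\succeq2\tilde U$. Since $\Xi M\Xi=4\tilde U^2$, we have $\|\Xi\|\le2\epsilon^{-1/2}$. Thus $\Lambda$ is an admissible choice. By Woodbury's identity,
\[
\bigl(\tfrac12\tilde U^{-1}+\Lambda^{-1}\bigr)^{-1}=2\tilde U-4\tilde U(\Xi+\epsilon I)^{-1}\tilde U\succeq2\tilde U-2(\tilde UM\tilde U)^{1/2}.
\]
Also $\tr\Pi^\perp\Xi\le\tr M\Xi=2\tr(\tilde UM\tilde U)^{1/2}$. The triangle inequality for the nuclear norm gives
\[
\tr(\tilde UM\tilde U)^{1/2}\le\tr(\tilde U\Pi^\perp\tilde U)^{1/2}+d\sqrt\epsilon.
\]
Substituting these bounds in (\ref{reg}) and using (\ref{eta}), we obtain
\begin{align}
\mathcal R&\ge4\chi(\tilde U,\Pi)-2\tr\Pi\tilde U+2\tr P_uU(I-U)^2-8Kd\sqrt\epsilon-o(1)\nonumber\\
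&\ge\kappa(u)-4\eta_K-8Kd\sqrt\epsilon-o(1).\label{bayes}
\end{align}
By Lemmas \ref{trace} and \ref{cont}, $\kappa(v^p)=\kappa(u)+o(1)$. Letting $N\to\infty$, then $\epsilon\to0$, then $K\to\infty$, we get (b).

For (c), take $\Lambda=\epsilon^{-1}I$. For a probe $q$ of $u$, given $\phi$, the variable $\langle q,X\rangle$ has mean $O(\delta)$. Up to a constant it is a sum of independent $\chi_1^2$ variables, with coefficients at most $2\theta^2$ and of total at most $2$. By Bernstein's inequality and a union bound, with probability $1-o(1)$ we have $|\langle q,X\rangle|\le\theta A$ for all probes of $u$. On this event $\|\Gamma-I\|=o(1)$, $|r_vY|=o(1)$ for all neighbours $v$, and (\ref{far}) holds.

Let $\mathcal B$ be a ball centred at $0$, of radius $C$, that contains the support of $\phi$. If $\hat v$ is a neighbour of $u$, let $\hat p$ be the projection of $p_{\hat v}$ onto $\mathcal B$. Otherwise let $\hat p=0$. In both cases, on the above event,
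\[
|(\hat v-u^\phi)Y|^2\ge|\hat p-\phi|^2-o(1).
\]
The variable $\hat p$ is bounded and lies in the range of $\Pi$. Hence (\ref{vt}) gives
\[
\E|(\hat v-u^\phi)Y|^2\ge\tr\Pi^\perp\Lambda+\frac{2\tr\Pi\tilde U}{(1+\epsilon)(1+2\epsilon)}-o(1).
\]
Insert this in (\ref{reg}). Since $2\tr P_uU+2\tr P_uU(I-U)^2=\kappa^{\rm sel}(u)$, the same limits as before give (c). \quad$\blacksquare$

\bigskip
\noindent\textit{Proof of Theorem \ref{ridge}.} Take a grid of step $N^{-B-1}$ in $\log\lambda$ on $[e^{-2}\lambda_1,e^2\lambda_2]$, and put $c=1/(2B+2)$. We have $|d\log\nu/d\log\lambda|\le2$, so $e^{-4}N\le\nu\le e^4N^B$ on the grid. Let $\cT_u$ be spanned by $u(1-u)$. This vector has squared norm $\nu$, so (C1) holds.

If $u$ corresponds to $\lambda$ and $v$ to $\lambda e^t$, then
\[
v-u=\frac{u(1-u)(e^t-1)}{1+u(e^t-1)}.
\]
Hence $\rho(u,v)\ge C^{-1}\nu\min\{t^2,\delta^2\}$, and $\rho\le L^6$ forces $|t|\le CL^3\nu^{-1/2}$. For such $t$,
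\[
|v-u-tu(1-u)|\le Ct^2u(1-u).
\]
This gives (C2), and shows that the grid points in $[\lambda_1/e,e\lambda_2]$ are interior. By (\ref{logdet}), $\kappa(u^\lambda)=\kappa[z_\lambda,1]$. Rounding $\lambda$ down to the grid does not increase the bias, and it changes the variance and $\kappa$ by $o(1)$. Now apply Theorem \ref{main}. \quad$\blacksquare$

\bigskip
\noindent\textit{Proof of Theorem \ref{sob}.} We treat $d=2$. For $d=1$, keep $\beta$ fixed throughout.

The minimizer in (\ref{lin}) solves $\sigma^2\sum_ii^\beta(a^\beta-i^\beta)_+=Q$, so it is of order $\sigma^{-2/(2\beta+1)}$. Choose $N$, a small power of $1/\sigma$, and a constant $B$ such that these minimizers lie in $[2N,N^B/2]$. Let $\cU$ consist of Pinsker's filters on a grid of step $N^{-2B}$ in $(\beta,\log a)$. Here $a\in[N,N^B]$, and $\beta$ runs over a compact interval slightly larger than needed. Coordinates beyond $N^B$ are estimated by zero. Put $c=1/(4B+6)$.

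For $u$ with parameters $(\beta,a)$, let $\cT_u$ consist of the vectors
\[
f_i=u_i\psi_i\mathbf 1\{i\le a-a^{3/4}\},\qquad\psi_i=s+t\log(i/a),\quad s,t\in\mathbb R.
\]
Put $\eta=|s|+|t|$. Then $\|f\|_u^2\asymp a\eta^2$ and $|\psi_i|\le\eta\log a$. On the support of $f$ we have $1-u_i\ge C^{-1}a^{-1/4}$. This gives (C1).

Let $v$ have parameters $(\beta',a')$, and put $t=\beta'-\beta$ and $s=\beta'\log(a/a')$. Then $v_i=\min\{1,u_ie^{\psi_i}\}$ for $i\le a$. On a fixed fraction of the indices in $[a/4,a/2]$ we have $|v_i-u_i|\ge C^{-1}\min\{1,\eta\}$. So $\rho(u,v)\ge C^{-1}a\min\{\eta^2,\delta^2\}$, and $\rho\le L^6$ forces $\eta\le CL^3a^{-1/2}$. For such $\eta$ we have $|v_i-u_i|\le C\eta Lu_i$ for all $i$. Treating the indices below and above $a-a^{3/4}$ separately, we get
\[
\|v-u-f\|_u^2\le Ca\eta^4L^4+Ca^{3/4}\eta^2=o(\delta^2).
\]
This gives (C2), and shows that the grid points near our minimizers are interior.

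Under the density $(\beta+1)x^\beta$ on $(0,1)$, the variable $\tau=-(\beta+1)\log x$ is standard exponential, and $x^\beta=z$. The functions $1$ and $1-\tau$ are orthonormal. Passing from sums to integrals in (\ref{logdet}), we get $\kappa(u)\to\kappa_2(\beta)$ uniformly.

Round $\beta$ and the minimizer $a$ upwards to the grid. This does not increase the bias, and it changes the variance by $o(\sigma^2)$. The resulting smoother has risk at most $R_{\rm lin}(\beta,Q)+o(\sigma^2)$ on $\Theta(\beta,Q)$. The upper bound now follows from Theorem \ref{main}(a).

For the lower bound we may assume that $O$ is bounded. After projection, we may also assume that $\hat\mu$ lies in a fixed ball containing all the sets $\Theta(\beta,Q)$ with $(\beta,Q)\in O$. Suppose that its risk on each of these sets is at most $R_{\rm lin}(\beta,Q)+\sigma^2\kappa'$, with $\kappa'$ bounded.

Use the prior from the proof of Theorem \ref{main}(b), scaled by $\sigma$, at the grid point $u$ nearest to the minimizer for $(\beta_0,Q_0)$. Let $a$ be the cutoff of $u$. Each of the boundedly many points $v=v^p$ has parameters $(\beta_v,a_v)$ with $|\beta_v-\beta_0|+|a_v/a-1|\le Ca^{-1/2}$. Put $Q_v(\mu)=\sum i^{2\beta_v}\mu_i^2$. Given $\phi$, this is a sum of independent $\chi_1^2$ variables with coefficients $O(1/a)$ and mean $Q_0+o(1)$. So all the pairs $(\beta_v,Q_v(\mu))$ lie in $O$, outside an event of probability at most $e^{-a/C}$. This event contributes $o(\sigma^2)$ to the Bayes regret.

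Outside that event, since $\mu\in\Theta(\beta_v,Q_v(\mu))$, formula (\ref{lin}) gives for each $v$
\[
R(\hat\mu,\mu)\le R(v,\mu)+\sigma^2\kappa'+\sum_{a_v<i<a}\bigl((i/a_v)^{2\beta_v}-1\bigr)\mu_i^2.
\]
The last sum has $O(\sqrt a)$ terms, each with expectation $O(\sigma^2/a)$. Therefore the Bayes regret is at most $\sigma^2(\kappa'+o(1))$. Comparison with (\ref{bayes}) yields $\kappa'\ge\kappa_2(\beta_0)-o(1)$. \quad$\blacksquare$

\begin{thebibliography}{99}
\bibitem{P} M. S. Pinsker, Optimal filtration of square-integrable signals in Gaussian noise, \emph{Probl. Inf. Transm.} 16 (1980), 120--133.
\bibitem{K} A. Kneip, Ordered linear smoothers, \emph{Ann. Statist.} 22 (1994), 835--866.
\bibitem{LB} G. Leung and A. R. Barron, Information theory and mixing least-squares regressions, \emph{IEEE Trans. Inform. Theory} 52 (2006), 3396--3410.
\bibitem{DS} A. S. Dalalyan and J. Salmon, Sharp oracle inequalities for aggregation of affine estimators, \emph{Ann. Statist.} 40 (2012), 2327--2355.
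\bibitem{B} P. C. Bellec, Optimal bounds for aggregation of affine estimators, \emph{Ann. Statist.} 46 (2018), 30--59.
\bibitem{Pe} J. Peng, Optimal rates for aggregation of affine estimators, arXiv:2609.07166 (2026).
\bibitem{G} G. K. Golubev, Exponential weighting and oracle inequalities for projection estimates, \emph{Probl. Inf. Transm.} 48 (2012), 269--280.
\bibitem{CGK} E. Chernousova, Yu. Golubev and E. Krymova, Ordered smoothers with exponential weighting, \emph{Electron. J. Stat.} 7 (2013), 2395--2419.
\bibitem{BY} P. C. Bellec and D. Yang, The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers, \emph{Proc. ICML} (2020); arXiv:1905.12517.
\bibitem{E} B. Efron, Selection criteria for scatterplot smoothers, \emph{Ann. Statist.} 29 (2001), 470--504.
\bibitem{TR} R. J. Tibshirani and S. Rosset, Excess optimism: how biased is the apparent error of an estimator tuned by SURE?, \emph{J. Amer. Statist. Assoc.} 114 (2019), 697--712.
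\bibitem{FM} J. Fan and J. S. Marron, Best possible constant for bandwidth selection, \emph{Ann. Statist.} 20 (1992), 2057--2070.
\bibitem{EP} S. Yu. Efromovich and M. S. Pinsker, A learning algorithm for nonparametric filtering, \emph{Autom. Remote Control} 45 (1984), 1434--1440.
\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues I, \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.
\bibitem{Br} L. D. Brown, Admissible estimators, recurrent diffusions, and insoluble boundary value problems, \emph{Ann. Math. Statist.} 42 (1971), 855--903.
\bibitem{Le} B. Ya. Levit, On asymptotic minimax estimates of the second order, \emph{Theory Probab. Appl.} 25 (1980), 552--568.
\bibitem{St} C. Stein, Estimation of the mean of a multivariate normal distribution, \emph{Ann. Statist.} 9 (1981), 1135--1151.
\bibitem{GL} R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} 1 (1995), 59--79.
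\end{thebibliography}

\end{document}
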